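\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1 \mid #2\rangle}

\begin{document}

\title{The Optimal Rate and Step Size of T\^{a}tonnement\\ in Fisher Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T\^{a}tonnement multiplies the price of each good by $1+\eps z$, where $z$ is
the excess demand for the good. Avigdor-Elgrabli, Rabani and Yadgar showed
that in Fisher markets with nested CES-Leontief utilities it reaches a
$\delta$-approximate equilibrium in $O(1/\delta^3)$ steps, if $\eps$ is small
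enough for the market at hand. We determine the optimal rate and the exact
range of step sizes, for any depth of CES nesting. A step size $\eps<1$ gives
convergence from all positive prices, in all such markets with elasticities of
substitution at most $\sigma$, if and only if $\eps\sigma\le 2$. Below this
threshold $O(1/\delta)$ steps suffice, and the gap in the Eisenberg-Gale dual
after $T$ steps is $O(1/T^2)$. Both bounds are tight. The best earlier bounds
for any form of t\^{a}tonnement in these markets were $O(1/\delta^2)$ and
$O(1/T)$. We also show that convergence to approximate equilibrium can fail for
general homogeneous utilities of bounded elasticity.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
A market equilibrium is more convincing as a prediction, and more useful as a
way of sharing resources, if sellers can find it by following a simple local
rule. The oldest such rule is the t\^{a}tonnement of Walras~\cite{Wal74}: each
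seller compares the demand for her good with its supply and corrects the price
accordingly. In discrete time the rule raises two quantitative questions. How
large may the corrections be before the prices start to oscillate? And how many
rounds does it take to approach equilibrium? The two questions matter most when
the sellers know little about the buyers, because a step size that has to be
tuned to the budgets and the utility coefficients is then of little use.

\paragraph{Our results.}
With supplies scaled to $1$ and $z_j$ denoting the excess demand for good $j$,
we study the rule
\begin{equation}\label{eq:rule}
p^{t+1}_j = p^t_j\,\bigl(1+\eps z_j(p^t)\bigr),
\end{equation}
with a fixed $\eps\in(0,1)$ and no cap on the excess demand. The main theorem
of Avigdor-Elgrabli, Rabani and Yadgar~\cite{ARY14} concerns utilities that are
CES functions of Leontief bundles. It states that if $\eps\le1/\kappa_1$, then
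$p^T$ is a $\delta$-approximate equilibrium for all
$T\ge\kappa_2\ln(1/p^0_{\min})/(\eps^2\delta^3)$. Here $\kappa_1,\kappa_2$
depend on the market.

We allow any number of CES levels above the bundles, each nest with its own
elasticity of substitution. Let $\sigma\ge2$ bound these elasticities.
Theorem~\ref{thm:main} shows that the process converges from all positive
prices whenever $\eps\sigma\le2$. If $\eps\sigma$ is bounded away from $2$,
then $p^T$ is a $\delta$-approximate equilibrium for all
\begin{equation}\label{eq:bound}
T\ge\frac{\kappa}{\eps}\left(\ln\frac1{p^0_{\min}}+\frac1\delta\right),
\end{equation}
where $\kappa$ depends on the market but not on $\eps$, $p^0$ or $\delta$. The
gap in the Eisenberg-Gale dual is then $O(1/(\eps T)^2)$. For the utilities
of~\cite{ARY14} with CES exponent $\rho$, the condition $\eps\sigma\le 2$ reads
$\eps\le2(1-\rho)$.

Section~\ref{sec:additional} shows that these statements are sharp. If
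$\eps\sigma>2$ the process can cycle, and neither term in~\eqref{eq:bound} can
be reduced. Every market converges either geometrically or at a rate no better
than $1/T$, according to a complementarity condition. If the constant is
allowed to depend only on the shape of the market and the range of its
coefficients, then the optimal bound is of order $1/\delta^2$.

\paragraph{Markets.}
In a Fisher market, agents with fixed budgets buy divisible goods. A CES utility
has the form $(\sum_j(c_jx_j)^\rho)^{1/\rho}$ with $\rho<1$, and its elasticity
of substitution is $1/(1-\rho)$. The limits $\rho\to0$ and $\rho\to-\infty$ are
the Cobb-Douglas and Leontief utilities. Nesting such functions~\cite{Kel76}
describes agents who treat some goods as substitutes and others as complements.
Leontief bundles make the analysis harder: equilibrium prices may vanish, they
need not be unique, and the dual objective is not strongly convex. Linear
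utilities ($\rho=1$) are excluded, since for them a fixed step only reaches a
neighborhood of the equilibrium~\cite{NGK25}.

\paragraph{T\^{a}tonnement.}
Convergence in continuous time under gross substitutes is
classical~\cite{ABH59}. In discrete time, Cole and Fleischer~\cite{CF08} proved
geometric convergence of a capped version of~\eqref{eq:rule} for substitutes,
and Cheung, Cole and Rastogi~\cite{CCR12} extended this to mild complements.
Cheung, Cole and Devanur~\cite{CCD13} analyzed an exponential update rule as
mirror descent on the Eisenberg-Gale dual. For Leontief markets they bounded the
dual gap by $O(1/T)$, and they gave a market where it is $\Omega(1/T^2)$.
Goktas, Viqueira and Greenwald~\cite{GVG21} examined both rates experimentally
in larger classes of markets. The $O(1/T)$ bound was extended to nested CES
utilities by Cheung~\cite{Che14}, and to homogeneous utilities with bounded
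elasticity of Hicksian demand by Goktas, Zhao and Greenwald~\cite{GZG23}. As
observed in~\cite{ARY14}, a gap of $O(1/T)$ gives a $\delta$-approximate
equilibrium of a Leontief market in $O(1/\delta^2)$ steps. We know of no better
bound that covers all Leontief markets, and of no earlier exact step-size
threshold for global convergence, even for plain CES utilities.

\paragraph{Discussion and comparison.}
The main new tool is a Lyapunov function that adds to the dual objective a
correction term depending on the current demands
(Lemmas~\ref{lm:W} and~\ref{lm:dissipation}). It decreases in every step, however
large the demands are, up to and including the threshold $\eps\sigma=2$.

Several other ingredients have precedents. For Leontief utilities and $\eps=1$,
rule~\eqref{eq:rule} is Cover's portfolio algorithm~\cite{Cov84}, and the
relative entropy argument in Theorem~\ref{thm:uniform} follows its standard
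analysis~\cite{CT84}; see~\cite{CL26} for recent work on related multiplicative
methods. The use of Hoffman's bound for a strongly convex function composed with
a linear map goes back to Luo and Tseng~\cite{LT92}, and error bounds were
applied to first-order interior methods in~\cite{TBS11}. The exponent in
Claim~\ref{cl:gap}(b) is the Kurdyka-\L{}ojasiewicz exponent $3/4$ that Ouyang,
Liu, Pong and Wang~\cite{OLPW24} found for the Hadamard parametrization. They
also use the fact that the gradient takes finitely many values at stationary
points. Nakagawa et al.~\cite{NTHW21} studied a dichotomy like that of
Theorem~\ref{thm:dichotomy} for the Arimoto-Blahut algorithm, treating the slow
case through a truncated recurrence.

Our results have two limitations. First, $\kappa$ in~\eqref{eq:bound} comes from
compactness and from Hoffman's bound, and it is not explicit.
Theorem~\ref{thm:uniform} shows that it cannot be bounded in terms of the size
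of the market and the range of its coefficients. Second, the Leontief nests must
be at the bottom of the tree. One might hope for convergence to approximate
equilibrium in the whole class of~\cite{GZG23}, but Theorem~\ref{thm:counter}
refutes this for every step size. We leave open the intermediate case of
Leontief nests placed above other CES nests.

\section{Fisher Markets}

There are $m$ goods, each in unit supply, and $n$ agents with budgets $b_i>0$
that sum to $1$. The utility $u_i:\RR^m_+\to\RR_+$ of agent $i$ is concave,
non-decreasing and homogeneous of degree $1$. We write $\ip{p}{x}$ for the inner
product, $\|\cdot\|$ for the maximum norm, and
$B=\{p\in\RR_+^m:\sum_jp_j=1\}$.

The {\em unit cost} of agent $i$ is $e_i(p)=\inf\{\ip{p}{x}:u_i(x)\ge1\}$. We
assume that it is positive and differentiable at positive prices. By Shephard's
lemma the optimal basket of agent $i$ is then $b_i\nabla e_i(p)/e_i(p)$.
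Following Eisenberg~\cite{Eis61}, put $e=\prod_ie_i^{b_i}$. This function is
concave, non-decreasing and homogeneous of degree $1$. The total demand and the
excess demand are
$$
x(p)=\nabla\ln e(p),\qquad z_j(p)=x_j(p)-1 .
$$
We assume that all $x_j(p)$ are positive. The agents spend their budgets, so
$\ip{p}{x(p)}=1$. Thus $\ip{p}{z(p)}=0$ for $p\in B$.

In an equilibrium every agent buys an optimal basket, no demand exceeds the
supply, and goods that are not sold out are free. We use the approximate version
of this from~\cite[Definition~1]{ARY14}.

\begin{definition}\label{def:approx}
A price vector $p$, together with the optimal baskets at $p$, is a
{\em $\delta$-approximate equilibrium} if for every good $j$ we have
$z_j(p)\le\delta$, and $p_j\le\delta$ whenever $z_j(p)<-\delta$.
\end{definition}

\section{The T\^{a}tonnement Process}

The process starts at a positive vector $p^0\in B$ and follows~\eqref{eq:rule}.
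Put
$$
r(x)=1-\eps+\eps x,\qquad L=1+\ln(1/p^0_{\min}),
$$
so that $p^{t+1}_j=p^t_j\,r(x_j(p^t))$. All the vectors $p^t$ are positive and
lie in $B$. Up to an additive constant, the objective of the dual
Eisenberg-Gale program is
$$
\phi(p)=\sum_jp_j-\ln e(p).
$$
It is convex, its gradient is $-z$, and the equilibrium prices are its
minimizers over $\RR^m_+$.

\begin{definition}\label{def:elasticity}
Let $\sigma>1$. A market has {\em elasticity at most $\sigma$} if for all
positive $p,q$,
\begin{equation}\label{eq:elasticity}
\left(\frac{e(q)}{e(p)}\right)^{1-\sigma}\le
\sum_jp_jx_j(p)\left(\frac{q_j}{p_j}\right)^{1-\sigma}.
\end{equation}
\end{definition}

In words, $e(q)/e(p)$ is at least the power mean of order $1-\sigma$ of the
price ratios, weighted by the spending at $p$. Power means increase with their
order, so the property is preserved when $\sigma$ is increased. It has the
following consequence for the demands.

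\begin{lemma}\label{lm:dual}
Suppose that the elasticity is at most $1/\eta$, and let $\rho=1-\eta$. For all
positive $p,q$,
$$
\left(\frac{e(p)}{e(q)}\right)^{\rho}\le\sum_jp_j\,x_j(p)^\eta\,x_j(q)^\rho .
$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be the right-hand side, and let $s_j=p_j(x_j(p)/x_j(q))^\eta$.
Inequality~\eqref{eq:elasticity} for $p$ and $s$ gives
$e(s)\ge e(p)\Lambda^{-\eta/\rho}$. Concavity and homogeneity give
$e(s)\le\ip{s}{\nabla e(q)}=e(q)\Lambda$. Hence
$e(p)/e(q)\le\Lambda^{1/\rho}$.
\end{proof}

\section{Preliminary Results}

In this section the market has elasticity at most $\sigma$, and
$\eps\sigma\le2$. We start with an estimate that is useful when no demand is
much above the supply.

\begin{lemma}\label{lm:descent}
Let $\beta=\eps\sigma/2$, $x=x(p^t)$ and $z=z(p^t)$. Then
$$
\phi(p^{t+1})\le\phi(p^t)-\eps\sum_jp^t_jz_j^2\,\bigl(1-\beta\max\{1,x_j\}\bigr).
$$
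\end{lemma}

\begin{proof}
By~\eqref{eq:elasticity}, the inequality $\ln u\le u-1$, and $\ip{p^t}{z}=0$,
$$
\phi(p^{t+1})-\phi(p^t)\le\sum_jp^t_jx_j\,\frac{r(x_j)^{1-\sigma}-1}{\sigma-1}
=-\eps\sum_jp^t_j\left(x_j\int_1^{x_j}r(s)^{-\sigma}ds-z_j\right).
$$
For $s\ge1$, convexity gives $r(s)^{-\sigma}\ge1-2\beta(s-1)$. So if $x_j\ge1$,
the last parenthesis is at least $z_j^2(1-\beta x_j)$. For $s\le1$, the AM-GM
inequality gives $r(s)^{-\sigma}\le s^{-2\beta}\le1-\beta+\beta s^{-2}$. So if
$x_j\le1$, the parenthesis is at least $z_j^2(1-\beta)$.
\end{proof}

Large demands require a different potential. It is built from the following
inequality, whose proof is in the appendix.

\begin{lemma}\label{lm:W}
There is an absolute constant $c_0>0$ with the following property. Let
$\eps\in(0,1)$, $\eta=\eps/2$ and $\rho=1-\eta$. There is a function $W$ with
$|W(x)|\le|x-1|$ such that for all $x,y>0$,
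$$
x^\eta y^\rho\le x-W(x)+r(x)W(y)-c_0\,\eps(1-\eps)^2\min\{(x-1)^4,1\}.
$$
\end{lemma}

Put $\omega(p)=\sum_jp_j\min\{z_j(p)^4,1\}$.

\begin{lemma}\label{lm:dissipation}
For every $s\ge0$,
$$
\sum_{t\ge s}\omega(p^t)\le\frac{4+\phi(p^s)-\inf_B\phi}{c_0\,\eps(1-\eps)^2}.
$$
\end{lemma}

\begin{proof}
Take $\eta,\rho,W$ from Lemma~\ref{lm:W}, and define
$$
V(p)=\rho\,\phi(p)-\sum_jp_jW(x_j(p)).
$$
Let $x=x(p^t)$ and $x'=x(p^{t+1})$. The elasticity is at most $2/\eps=1/\eta$.
Lemma~\ref{lm:dual} and then Lemma~\ref{lm:W} give
\begin{align*}
\rho\bigl(\phi(p^{t+1})-\phi(p^t)\bigr)
&\le\sum_jp^t_j\,x_j^\eta(x'_j)^\rho-1\\
&\le\sum_jp^{t+1}_jW(x'_j)-\sum_jp^t_jW(x_j)-c_0\eps(1-\eps)^2\omega(p^t).
\end{align*}
That is, $V(p^{t+1})\le V(p^t)-c_0\eps(1-\eps)^2\omega(p^t)$. Sum over $t$, and
note that $|V(p)-\rho\phi(p)|\le\sum_jp_j|z_j(p)|\le2$ for $p\in B$.
\end{proof}

\section{Nested CES-Leontief Utilities}

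A {\em nested CES-Leontief utility} is described by a rooted tree, which may be
a single leaf. Each leaf $J$ is an {\em object}, given by a nonzero vector
$a_J\in\RR^m_+$. One unit of $J$ requires $a_{Jj}$ units of each good $j$. Each
internal node $v$ is a {\em nest}. It has an elasticity $\sigma_v\in(0,\infty)$,
and its children $w$ have weights $c_w>0$. From quantities $U_w$ of its children
it produces
$$
U_v=\Bigl(\sum_wc_w^{1/\sigma_v}U_w^{\rho_v}\Bigr)^{1/\rho_v},\qquad
\rho_v=1-1/\sigma_v ,
$$
or $U_v=\prod_w(U_w/c_w)^{c_w}$ if $\sigma_v=1$. The utility of a basket is the
largest quantity of the root that can be produced from it. Constant factors can
be absorbed in the vectors $a_J$, so we assume that $\sum_wc_w=1$ in each nest.
We also assume that every good occurs in some object. The utilities
of~\cite{ARY14} are those with a single nest.

Join the trees of the agents under a new root $o$, with $\sigma_o=1$ and weights
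$b_i$. The unit cost of an object is $e_J(p)=\ip{a_J}{p}$. The unit cost $e_v$
of a nest is the power mean of order $1-\sigma_v$ of the costs $e_w$ of its
children, with weights $c_w$. In particular $e_o=e$. The demand $y_v$ for node
$v$ is the derivative of $\ln e$ with respect to $e_v$. Thus
\begin{equation}\label{eq:demand}
y_o=\frac1e,\qquad
y_w=y_v\,c_w\Bigl(\frac{e_v}{e_w}\Bigr)^{\sigma_v}\ \text{ for a child $w$ of $v$},
\qquad x(p)=\sum_Jy_Ja_J .
\end{equation}
Let $A$ be the matrix with rows $a_J$, and let $a_{\min}$ and $a_{\max}$ be its
extreme nonzero entries. For $p\in B$, every unit cost lies in
$[a_{\min}p_{\min},a_{\max}]$. Put $\sigma=\max\{2,\max_v\sigma_v\}$.

\begin{claim}\label{cl:elasticity}
The market has elasticity at most $\sigma$.
\end{claim}

\begin{proof}
For a nest $v$, the ratio $e_v(q)/e_v(p)$ is the power mean of order
$1-\sigma_v$ of the ratios $e_w(q)/e_w(p)$, with weights $y_we_w/(y_ve_v)$
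evaluated at $p$. For an object $J$, the ratio is the arithmetic mean of the
$q_j/p_j$, with weights $a_{Jj}p_j/e_J(p)$. Each of these means is at least the
one of order $1-\sigma$. Along the path from $o$ to a good $j$ in $J$, the
weights multiply to $y_Ja_{Jj}p_j$. Summing over $J$ gives $p_jx_j(p)$.
\end{proof}

For the rest of this section, $\eps\sigma\le2$ and $\eps\le1-\mu$ for some
$\mu\in(0,1)$. The letter $C$ denotes positive constants that depend only on the
market and on $\mu$; its value may change from line to line. No price falls by
more than a factor of $1-\eps$ in one step, so
\begin{equation}\label{eq:floor}
\ln(1/p^t_j)\le L+\eps t/\mu .
\end{equation}

Prices of goods may tend to zero. We first show that costs of objects do not.

\begin{claim}\label{cl:costs}
There are a constant $\gamma>0$ and a time $t_0\le CL/\eps$ such that for all
$t\ge t_0$, the vector $p^t$ lies in
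$K=\{p\in B:\ e_J(p)\ge\gamma\text{ for all }J\}$.
\end{claim}

\begin{proof}
We first prove the following by induction from the leaves. For every node $v$
and every $R>1$ there is $Y$ such that for all positive $p,q$,
\begin{equation}\label{eq:growth}
q_j\ge p_j\bigl(1+Y\partial_je_v(p)\bigr)\ \text{ for all }j
\quad\Longrightarrow\quad e_v(q)\ge R\,e_v(p).
\end{equation}
For an object, take $Y=R/a_{\min}$. For a nest $v$, fix a large $\Lambda$ and
call a child $w$ {\em cheap} if $e_w(p)\le\Lambda e_v(p)$. A cheap child
satisfies $\nabla e_v(p)\ge c_w\Lambda^{-\sigma_v}\nabla e_w(p)$. By induction,
if $Y$ is large then $e_w(q)\ge\Lambda e_w(p)$ for all cheap children. The other
children satisfy $e_w(q)\ge e_w(p)>\Lambda e_v(p)$.
\begin{itemize}
\item If $\sigma_v>1$, it follows that
$e_v(q)^{1-\sigma_v}\le2(\Lambda e_v(p))^{1-\sigma_v}$.
\item If $\sigma_v=1$, at least one child $w$ is cheap, so
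$e_v(q)\ge\Lambda^{c_w}e_v(p)$.
\item If $\sigma_v<1$, then $e_v\ge c_w^{1/(1-\sigma_v)}e_w$. So all children
are cheap for large $\Lambda$, and $e_v(q)\ge\Lambda e_v(p)$.
\end{itemize}
In each case a large $\Lambda$ gives~\eqref{eq:growth}.

We now bound the costs by induction from the root. Let $w$ be a node whose
proper ancestors all cost at least $1/C$ from some time $s\le CL/\eps$ on. Take
$Y$ from~\eqref{eq:growth} for $w$ and $R=1+2/\mu$. By~\eqref{eq:demand}, there
is a constant $\gamma'>0$ such that for $t\ge s$, if $e_w(p^t)\le\gamma'$ then
$y_w(p^t)\ge Y$. In that case $x(p^t)\ge Y\nabla e_w(p^t)$. Hence
$p^{t+1}\ge(1-\eps)\bigl((1-\eps)p^t+\eps q\bigr)$, where
$q_j=p^t_j(1+Y\partial_je_w(p^t))$. As $e_w$ is concave,
$$
e_w(p^{t+1})\ge(1-\eps)(1+2\eps/\mu)\,e_w(p^t)\ge(1+\eps)\,e_w(p^t).
$$
By~\eqref{eq:floor}, $e_w$ reaches $\gamma'$ within $CL/\eps$ further steps. One
step reduces it by a factor of at most $1-\eps\ge\mu$, so from then on it stays
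above $\mu\gamma'$.
\end{proof}

Formula~\eqref{eq:demand} defines $z(p)$ as a function of $Ap$ on the whole
compact set $K$, including the points where some prices vanish.

\begin{claim}\label{cl:convex}
There is a constant $\lambda>0$ such that for all $p,q\in K$,
$$
\|z(p)-z(q)\|\le C\|Ap-Aq\|,\qquad
\phi(q)\ge\phi(p)-\ip{z(p)}{q-p}+\lambda\|Ap-Aq\|^2 .
$$
\end{claim}

\begin{proof}
Write $-\ln e(p)=G(Ap)$, where $G$ is a smooth function of the positive object
costs. Fix a direction $d$ in the space of object costs, and let $D_v$ be the
derivative of $\ln e_v$ in that direction. Differentiating~\eqref{eq:demand}
shows that the second derivative of $G$ in direction $d$ is
$$
D_o^2+\sum_{\text{nests }v}\sigma_v\sum_{\text{children }w\text{ of }v}
y_we_w\,(D_w-D_v)^2 .
$$
This vanishes only if all the $D_v$ vanish, that is, only if $d=0$. So on the
compact box where all object costs are in $[\gamma,a_{\max}]$, the function $G$
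is strongly convex and has a Lipschitz gradient.
\end{proof}

Let $P^*=\{p\in K:z(p)\le0\}$. Since $\ip{p}{z(p)}=0$, the points of $P^*$ are
equilibrium prices. The process also has rest points that are not equilibria,
at which an over-demanded good has price zero. The next claim limits the time
spent near them.

\begin{claim}\label{cl:escape}
(a) For every $\delta>0$, all but finitely many of the $p^t$ are
$\delta$-approximate equilibria.
(b) Let $O\supseteq P^*$ be relatively open in $K$. Then $p^{t_1}\in O$ for some
$t_1\in[t_0,C_OL/\eps]$, where $C_O$ depends only on the market, $\mu$ and $O$.
In particular, $P^*\ne\emptyset$.
\end{claim}

\begin{proof}
Call $p\in K$ {\em stationary} if $\omega(p)=0$, that is, if $p_jz_j(p)=0$ for
all $j$. Two stationary points $p,q$ with the same support satisfy
$\ip{z(p)}{q-p}=\ip{z(q)}{p-q}=0$. By Claim~\ref{cl:convex}, $Ap=Aq$ and so
$z(p)=z(q)$. Hence the set $Z$ of values of $z$ at stationary points is finite.
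By Lemma~\ref{lm:dissipation} and Claim~\ref{cl:convex},
\begin{equation}\label{eq:steps}
\sum_{t\ge t_0}\omega(p^t)\le\frac C\eps,\qquad
\|z(p^{t+1})-z(p^t)\|\le C\eps\sum_jp^t_j|z_j(p^t)|\le2C\eps\quad(t\ge t_0).
\end{equation}

(a) We have $\omega(p^t)\to0$, so $p^t_jz_j(p^t)\to0$ for all $j$. Thus $z(p^t)$
approaches the finite set $Z$, and its increments tend to $0$. So it converges.
The limit has no positive coordinate, because the prices are bounded. Both
conditions of Definition~\ref{def:approx} follow.

(b) Choose $\alpha>0$ so that distinct points of $Z$ are at distance at least
$4\alpha$, and every positive coordinate of a point of $Z$ is at least
$2\alpha$. Consider the steps $t\ge t_0$ before the first visit to $O$. Call
step $t$ {\em quiet} if $\omega(p^t)<\omega_0$, and {\em loud} otherwise. Since
$K\setminus O$ is compact, we can choose the constant $\omega_0>0$ so that every
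quiet step has two properties. First, $\|z(p^{t+1})-z(p^t)\|\le\alpha$. Second,
$z(p^t)$ is within distance $\alpha$ of a point of $Z$ that has a positive
coordinate. Call this point the {\em label} of the step. From here on, constants
may also depend on $O$.

By~\eqref{eq:steps} there are at most $C/\eps$ loud steps. If two consecutive
quiet steps have different labels, then the loud steps between them move $z$ by
at least $\alpha$, so there are at least $1/(C\eps)$ of these steps. The label
therefore changes at most a constant number of times.

Split time into that many intervals, each with a single label. Consider an
interval that starts at time $s$, and let $j$ be a positive coordinate of its
label. Each quiet step multiplies $p_j$ by at least $1+\eps\alpha$, and each
loud step multiplies it by at least $1-\eps$. Since $p_j\le1$,
inequality~\eqref{eq:floor} shows that the interval ends by time $C(s+L/\eps)$.
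Iterating this bound a constant number of times, starting from
$t_0\le CL/\eps$, gives the bound on $t_1$. The choice $O=\emptyset$ shows that
$P^*$ cannot be empty.
\end{proof}

Fix $p^*\in P^*$, and put $z^*=z(p^*)$, $N=\{j:z^*_j<0\}$ and
$f(p)=\phi(p)-\phi(p^*)$. By Claim~\ref{cl:convex}, for $p\in K$,
\begin{equation}\label{eq:gap}
f(p)\ge\sum_{j\in N}|z_j^*|\,p_j+\lambda\|Ap-Ap^*\|^2 .
\end{equation}
It follows that
$$
P^*=\{q\ge0:\ Aq=Ap^*,\ q_j=0\text{ for all }j\in N\}.
$$
(A vector $q$ on the right has $z(q)=z^*$, so $\sum_jq_j=\ip{q}{x(q)}=1$.) As
$G$ is strictly convex, $P^*$ is the set of all minimizers of $\phi$.

We use Hoffman's bound~\cite{Hof52}. If a finite system of linear equations and
inequalities is feasible, then the distance from any point to its solution set
is at most a constant times the largest violation of a constraint at that point.
If the system is infeasible, then the largest violation is bounded below by a
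positive constant, since a linear program attains its optimum.

\begin{claim}\label{cl:gap}
There is a constant $f_0>0$ such that the following hold for every positive
$p\in K$, with $f=f(p)$.
(a) We have $\|z(p)-z^*\|\le C\sqrt f$ and
$\operatorname{dist}(p,P^*)\le C\sqrt f$, and $p$ is a $C\sqrt f$-approximate
equilibrium.
(b) If $f\le f_0$, then $\sum_jp_jz_j(p)^2\ge f^{3/2}/C$.
\end{claim}

\begin{proof}
By~\eqref{eq:gap}, $\|Ap-Ap^*\|\le C\sqrt f$, and $p_j\le Cf$ for $j\in N$. Also
$f$ is bounded on $K$. Part (a) follows from Claim~\ref{cl:convex} and Hoffman's
bound, since $z_j(p)<-C\sqrt f$ forces $j\in N$.

For (b), assume $f>0$ and let $I=\{j:p_j\le\sqrt f\}$. If $f_0$ is small then
$N\subseteq I$. The point $p$ violates the system
$$
q\ge0,\qquad Aq=Ap^*,\qquad q_j=0\ \text{ for all }j\in I
$$
by at most $C\sqrt f$. There are only finitely many sets $I$. So if $f_0$ is
small the system is feasible, and it has a solution $q\in P^*$ with
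$\|q-p\|\le C\sqrt f$. By convexity and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:cs}
f^2\le\ip{z(p)}{q-p}^2\le
\Bigl(\sum_jp_jz_j(p)^2\Bigr)\Bigl(\sum_j\frac{(q_j-p_j)^2}{p_j}\Bigr).
\end{equation}
In the last sum, a term with $j\in I$ equals $p_j\le\sqrt f$. Any other term is
at most $Cf/\sqrt f$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Consider a market with nested CES-Leontief utilities, and let $\sigma\ge2$ bound
the elasticities of its nests. Let $p^0\in B$ be positive and let
$\eps\in(0,1)$.
\begin{itemize}
\item[(a)] If $\eps\sigma\le2$, then for every $\delta>0$ all but finitely many
of the $p^T$ are $\delta$-approximate equilibria.
\item[(b)] For every $\mu\in(0,1)$ there is a constant $\kappa$, depending only
on the market and on $\mu$, such that the following holds whenever
$\eps\sigma\le2(1-\mu)$. For all $\delta\in(0,1]$ and all
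$$
T\ge\frac\kappa\eps\left(\ln\frac1{p^0_{\min}}+\frac1\delta\right),
$$
the vector $p^T$ is a $\delta$-approximate equilibrium. Moreover, for all
$T\ge\kappa L/\eps$,
$$
\phi(p^T)-\min\phi\le\frac{\kappa}{(\eps T)^2},\qquad
\operatorname{dist}(p^T,P^*)\le\frac{\kappa}{\eps T}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Claim~\ref{cl:escape}(a) with $\mu=1-\eps$. For (b), note that
$\eps\le1-\mu$. Decrease $f_0$ so that $\max_jz_j\le\mu/2$ on
$O=\{p\in K:f(p)<f_0\}$. By Claim~\ref{cl:escape}(b), the process is in $O$ at
some time $t_1\in[t_0,CL/\eps]$. Write $f_t=f(p^t)$. If $t\ge t_0$ and
$p^t\in O$, then Lemma~\ref{lm:descent} and Claim~\ref{cl:gap}(b) give
\begin{equation}\label{eq:recurrence}
f_{t+1}\le f_t-\frac{\eps\mu}{2}\sum_jp^t_jz_j(p^t)^2\le f_t-\frac\eps Cf_t^{3/2}.
\end{equation}
So the process stays in $O$, and $f_t^{-1/2}$ increases by at least $\eps/(2C)$
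in each step, unless $f_t$ has reached $0$. Therefore
$\sqrt{f_T}\le C/(\eps T)$ for $T>2t_1$. Claim~\ref{cl:gap}(a) completes the
proof.
\end{proof}

\section{Additional Results}\label{sec:additional}

We begin with the sharpness of Theorem~\ref{thm:main}. The first market in
part~(b) below has the degeneracy behind the lower bound of~\cite{CCD13}.

\begin{proposition}\label{pr:tight}
Let $\eps\in(0,1)$.
(a) If $\eps\sigma>2$, then the process has a cycle of length $2$ in a market
with one CES agent of elasticity $\sigma$ and two goods.
(b) Each of the two terms in~\eqref{eq:bound} is necessary, up to a constant
factor, in a fixed Leontief market with two agents and two goods.
\end{proposition}

\begin{proof}
(a) Give the two goods equal weights, and let $d=p_1-p_2$. One step maps $d$ to
$(1-\eps)d-\eps\tanh((\sigma-1)\operatorname{artanh}d)$. This map is odd, and it
sends $d$ to $-d$ when
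$$
\eps\tanh\bigl((\sigma-1)\operatorname{artanh}d\bigr)=(2-\eps)d .
$$
The left side is the larger one for small $d>0$, and the smaller one for $d$
near $1$. So there is a solution in $(0,1)$.

(b) Take equal budgets and the objects $(1,k)$ and $(1,0)$. For $k=2$ we have
$z_2=-p_2/(1+p_2)$, so $1/p_2$ grows by at most $\eps$ in a step. If
$p^0_2=1/2$, then $\min\{p_2^T,-z_2(p^T)\}\ge1/(3+\eps T)$. In this market the
dual gap is of order $p_2^2$, so it is $\Omega(1/(\eps T)^2)$ for $T\ge1/\eps$.
For $k=4$ we have $z_2=(1-3p_2)/(1+3p_2)$, which lies in $[1/2,1]$ while
$p_2\le1/9$. This lasts for at least $\ln(1/(9p^0_2))/\eps$ steps.
\end{proof}

Call a good {\em degenerate} if it is sold out ($z^*_j=0$) although its price is
zero in every equilibrium. Let $\delta_t$ be the least $\delta\ge0$ for which
$p^t$ is a $\delta$-approximate equilibrium.

\begin{theorem}\label{thm:dichotomy}
Fix a market as in Theorem~\ref{thm:main}, a step size with $\eps\sigma<2$, and
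any positive $p^0\in B$. If no good is degenerate, then $\delta_t\to0$
geometrically. Otherwise $0<\limsup_tt\delta_t<\infty$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $\eps$ and $p^0$, and $t$ is large. We
know that $f_t\le C/t^2$ and that $|z_j(p^t)|\le C\sqrt{f_t}$ for $j\notin N$.
Let $q^t$ be a point of $P^*$ nearest to $p^t$.

Suppose that no good is degenerate. Then some $q\in P^*$ is positive outside
$N$. By convexity $\ip{z(p^t)}{q}\ge f_t\ge0$, so
$$
\sum_jq_j\ln\frac{p^{t+1}_j}{p^t_j}\ge
\sum_jq_j\bigl(\eps z_j(p^t)-z_j(p^t)^2\bigr)\ge-Cf_t .
$$
The right-hand side is summable. Hence the prices outside $N$ stay bounded away
from $0$. Apply~\eqref{eq:cs} to $p^t$ and $q^t$. Its last sum is now at most
$Cf_t$, and the first inequality in~\eqref{eq:recurrence} gives
$f_{t+1}\le(1-1/C)f_t$.

Suppose that $j$ is degenerate. Then $p^t_j\le\|p^t-q^t\|\le C/t$. This would be
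impossible if $z_j(p^t)=o(1/t)$, so $\limsup t\sqrt{f_t}>0$. By convexity,
$f_t\le\sum_k(q^t_k-p^t_k)z_k(p^t)$. For $k\in N$ the summand is at most
$p^t_k$, which decays geometrically. For $k\notin N$ there are two cases. Either
$|z_k(p^t)|\le\delta_t$, or $z_k(p^t)<0$ and $p^t_k\le\delta_t$. In both cases
the summand is at most $C\delta_t\sqrt{f_t}$. Thus
$f_t\le C\delta_t\sqrt{f_t}+o(1/t^2)$, and $\limsup t\delta_t>0$.
\end{proof}

Next we consider bounds that hold uniformly over many markets. In a
{\em bounded family} of markets, the trees, the elasticities and the supports of
the objects are fixed. The budgets, the weights and the nonzero entries of $A$
vary in a compact subset of $(0,\infty)$. Part~(a) below is the analogue for
rule~\eqref{eq:rule} of the bounds in~\cite{CCD13,GZG23}. Part~(b) shows that its
exponent is optimal.

\begin{theorem}\label{thm:uniform}
(a) For every bounded family there is a constant $\kappa$ such that in each of
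its markets, if $\eps\le1/\kappa$, $\delta\in(0,1]$ and
$T\ge\kappa L/(\eps\delta^2)$, then $p^T$ is a $\delta$-approximate equilibrium.

(b) There are a bounded family of Leontief markets and a vector $p^0$ with the
following property. For every $\eps\le1/2$ and every small $\delta>0$, some
market in the family has a time $T\ge10^{-4}/(\eps\delta^2)$ at which $p^T$ is
not a $\delta$-approximate equilibrium.
\end{theorem}

\begin{proof}
(a) With $\mu=1/2$, the constants in Claims~\ref{cl:costs} and~\ref{cl:convex}
can be chosen uniformly over the family. So can a bound $X\ge1$ on the demands
on $K$. Let $\eps\le1/(\sigma X)$, $\eta=1/\sigma$ and $\rho=1-\eta$. By
Lemma~\ref{lm:descent}, $f_t$ is non-increasing for $t\ge t_0$.

For $s\le1$ we have $r(s)\ge s^\eps\ge s^\eta$. For $1\le s\le X$ we have
$s^\eta\ge1+\eta(s-1)/s\ge r(s)$. Integrating the reciprocals gives
$(x^\rho-1)/\rho\le\eps^{-1}\ln r(x)$ for $0<x\le X$. By continuity,
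Lemma~\ref{lm:dual} holds with $p=p^*$ and $q=p^t$. Hence for $t\ge t_0$,
$$
f_t\le\sum_jp^*_j\,\frac{x_j(p^t)^\rho-1}{\rho}
\le\frac1\eps\sum_jp^*_j\ln\frac{p^{t+1}_j}{p^t_j}.
$$
Summing and using~\eqref{eq:floor}, we get $\eps(T-t_0)f_T\le CL$. For large
$\kappa$ this gives $f_T\le\delta^2/2$ and $\|z(p^T)-z^*\|\le\delta/2$. If
$z_j(p^T)<-\delta$, then $|z^*_j|\ge\delta/2$, and~\eqref{eq:gap} gives
$p^T_j\le\delta$.

(b) Let $h=50\delta$. Two agents with equal budgets have the objects
$(1+h,1-h,2+h/2)$ and $(1-h,1+h,0)$. Let $p^0=(3/8,1/8,1/2)$, and put
$d=(p_1-p_2)/(p_1+p_2)$, so that initially $d=1/2$. The two unit costs are
$e_1=1+hd+p_3(1+h/2-hd)$ and $e_2=(1-p_3)(1-hd)$. With primes denoting the next
step,
$$
z_3=\frac{h(\frac14-d)-p_3(1+\frac h2-hd)}{e_1},\qquad
d'-d=-\frac{\eps h}2\,(1-d^2)\,\frac{e_1-e_2}{e_1e_2}\cdot\frac{1-p_3}{1-p'_3},
$$
where $e_1-e_2=2hd(1-p_3)+(2+h/2)p_3$. In the rest of this proof all constants
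are absolute.

While $d\ge2/5$ and $p_3\le1/2$, we have $z_3\le-(h+p_3)/C$ and
$$
0\le d-d'\le C\eps h(h+p_3)\le Ch\ln(p_3/p_3').
$$
So $p_3$ falls to $h^2$ or below while $d$ decreases by only $O(h\ln(1/h))$.

After that, as long as $p_3\le h^2$ and $d\in[0.21,0.5]$,
$$
d-d'=\eps h^2\bigl(d(1-d^2)+O(h)\bigr)\in\bigl[\tfrac16\eps h^2,\tfrac12\eps h^2\bigr],
\qquad z_3=h\bigl(\tfrac14-d+O(h)\bigr).
$$
Thus $p_3$ keeps falling while $d\ge0.26$. The passage of $d$ from $0.49$ to
$0.35$ takes at least $1/(4\eps h^2)$ steps, and it lowers $\ln p_3$ by at least
$0.02/h$. The passage from $0.26$ to $0.22$ takes at most $1/(4\eps h^2)$ steps,
and it raises $\ln p_3$ by at most $0.01/h$. So $p_3\le h^2$ holds up to the
first time $T$ at which $d\le0.22$. At that time $z_3>h/50=\delta$, and
$T\ge1/(4\eps h^2)=10^{-4}/(\eps\delta^2)$.
\end{proof}

Finally, we show that bounded elasticity alone does not imply convergence in the
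sense of Definition~\ref{def:approx}. The elasticities of Hicksian demand used
in~\cite{GZG23} are the quantities $\partial\ln(\partial_je_i)/\partial\ln p_k$.

\begin{theorem}\label{thm:counter}
There is a market with three goods and one agent, whose utility is concave and
homogeneous and has bounded elasticities of Hicksian demand, with the following
property. For every $\eps\in(0,1)$ and every positive $p^0\in B$, we have
$z_3(p^t)>1/20$ for infinitely many $t$.
\end{theorem}

\begin{proof}
For a small constant $\xi>0$, let
$$
M=\frac{\xi p_1^2p_2^2}{(p_1+p_2)^3},\qquad
F=\frac35+\frac12\sin\ln\frac{p_2}{p_1},\qquad
e(p)=p_1+\frac9{10}\cdot\frac{p_1p_2}{p_1+p_2}+F\,\frac{p_3M}{p_3+M}.
$$
Call the last term $H$. The first and second derivatives of $\ln H$ with respect
to the variables $\ln p_k$ are bounded, uniformly in $\xi$. So $p_k\partial_kH$
and $p_kp_l\partial_k\partial_lH$ are $O(M)$. Also
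$\partial_3e=FM^2/(p_3+M)^2$. It follows that for small $\xi$ all $\partial_je$
are positive and have bounded elasticities, with $\partial_1e\ge0.99$ and
$\partial_2e\le0.91$. On the plane $p_1=1$ we have $M/p_2^2=\xi/(1+p_2)^3$, and
$$
\partial_2^2e=-\frac{1.8+O(\xi)}{(1+p_2)^3},\qquad
\partial_3^2e=-\frac{2FM^2}{(p_3+M)^3},\qquad
\frac{(\partial_2\partial_3e)^2}{|\partial_3^2e|}=\frac{O(\xi)}{(1+p_2)^3}.
$$
So for small $\xi$ the function $e$ is concave on this plane. By homogeneity it
is concave on the positive orthant. Hence it is the unit cost of the concave
homogeneous utility $u(x)=\inf_p\ip{p}{x}/e(p)$.

On $B$ we have $p_1\le e\le1.1$, so $x_1\ge0.9$ and $x_2\le0.92x_1$. Therefore
$q=p_2/p_1$ tends to $0$ geometrically. The spending on the third good is
$p_3x_3=O(q^2)$, so $p_3$ also tends to $0$ geometrically. Consequently
$e\to1$, $x_1\to1$ and $x_2\to9/10$, all geometrically. It follows that
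$\ln q=\text{const}-\Delta t+o(1)$ at time $t$, where
$\Delta=-\ln(1-\eps/10)\le\eps/9$.

The time average of $F$ thus tends to $3/5$. Since $x_3\le F/e$, we get
$\ln p^t_3\le-(2/5-o(1))\eps t$. On the other hand
$\ln M\ge-\frac29\eps t-O(1)$. So $p_3/M\to0$, and $x_3=F+o(1)$. The phase
$\ln q$ tends to $-\infty$ in steps that tend to $\Delta\le1/9$. Hence
$F>1.09$ infinitely often.
\end{proof}

\appendix

\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lm:W}]
Put $\nu=1-\eps$, so that $r(x)=\nu+\eps x$. By the AM-GM inequality,
$r(x)\ge x^\eps$ and $\nu x+\eps\ge x^\nu$. Let
$$
a(x)=\frac{x^\eta}{r(x)},\qquad x_0=\frac{\nu}{2\rho}<\frac12 .
$$
The function $a$ increases on $(0,x_0]$ and decreases on $[x_0,\infty)$. As
$r(x_0)=2x_0$, its maximum is $a_0=x_0^{-\rho}/2$, and $a_0\ge a(1)=1$. Define
$$
g(y)=\begin{cases}
g(2/7)&\text{if }y<2/7,\\[2pt]
y^{-\eta}a(1/y)=\dfrac{y^\nu}{\nu y+\eps}&\text{if }2/7\le y\le1/x_0,\\[8pt]
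a_0y^{-\eta}&\text{if }y>1/x_0,
\end{cases}
\qquad\qquad W(y)=\rho\int_1^yg(s)\,ds .
$$
The function $g$ is continuous and $0<g\le1$, so $|W(y)|\le\rho|y-1|$. Let
$$
D(x)=\min_{y>0}\bigl\{x-W(x)+r(x)W(y)-x^\eta y^\rho\bigr\}.
$$
We must show that $D(x)\ge c_0\eps\nu^2\min\{(x-1)^4,1\}$.

Put $b(y)=y^\eta g(y)$. This function increases strictly from $0$ to $a_0$ on
$(0,1/x_0]$, and it is constant afterwards. The derivative with respect to $y$
of the expression in braces is $\rho\,r(x)y^{-\eta}(b(y)-a(x))$. So the minimum
is attained at the unique $y(x)\in(0,1/x_0]$ with $b(y(x))=a(x)$, which is
continuous in $x$. By the envelope theorem,
$$
D'(x)=1-\rho g(x)+h(x,y(x)),\qquad\text{where }\ h(x,y)=\eps W(y)-\eta(y/x)^\rho .
$$
In particular $D(1)=D'(1)=0$. We show that $D$ is convex on $[x_0,7/2]$, with
$D''(x)\ge\eps\nu^2(x-1)^2/64$ on $[1/2,2]$. We then show that $D'\le0$ on
$(0,x_0)$ and $D'\ge0$ on $(7/2,\infty)$. These facts imply the lemma.

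\medskip\noindent{\bf Case 1: $x_0\le x\le7/2$.}
Here $y(x)=1/x$ and $g(1/x)=x^\eps/r(x)$. Away from the break points of $g$,
$$
D''(x)=-\rho g'(x)-\rho\eps\nu\,\frac{(x-1)x^{\eps-3}}{r(x)} .
$$
If $x<2/7$, then $g'(x)=0$ and $D''(x)\ge0$. If $x>1/x_0$, then Bernoulli's
inequality gives $x^{2-\eta}\ge2\nu(x-1)$. Hence
$$
-g'(x)\ge\eta x^{-1-\eta}\ge\eps\nu(x-1)x^{-3}\ge
\eps\nu\,\frac{(x-1)x^{\eps-3}}{r(x)},
$$
and again $D''(x)\ge0$. In the remaining range
$g'(x)=-\eps\nu(x-1)x^{-\eps}/(\nu x+\eps)^2$, so
$$
D''(x)=\rho\eps\nu\,\frac{x^{\eps-3}}{r(x)}\,(x-1)(Q-1),\qquad
Q=\frac{x^{3-2\eps}\,r(x)}{(\nu x+\eps)^2}.
$$
For $x\ge1$, the bounds $r(x)\ge x^\eps$ and $\nu x+\eps\le x$ give
$Q\ge x^\nu$. For $x\le1$, the bounds $r(x)\le1$ and $\nu x+\eps\ge x^\nu$ give
$Q\le x\le x^\nu$. Thus $(x-1)(Q-1)\ge(x-1)(x^\nu-1)\ge0$. The interval $[1/2,2]$
lies in this range. On it, $(x-1)(x^\nu-1)\ge\nu(x-1)^2/2$ and
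$\rho x^{\eps-3}/r(x)\ge1/32$.

\medskip\noindent{\bf Case 2: $x<x_0$.}
Let $\xi=\max\{x,2/7\}$, so that $g(x)=g(\xi)$. On $[2/7,1]$ we have
$\ln\xi\ge2(\xi-1)$, and therefore $\xi^\eta\ge1+\eta\ln\xi\ge r(\xi)$. Since
$g\le1$,
$$
y(x)^\eta\ge a(x)\ge x^\eta/r(\xi)\ge(x/\xi)^\eta .
$$
The function $h(x,\cdot)$ is decreasing, because
$\partial_yh=\rho\eta y^{-\eta}(2b(y)-x^{-\rho})$ and $2b(y)\le x_0^{-\rho}$. As
$W(x/\xi)\le0$, we get $h(x,y(x))\le h(x,x/\xi)\le-\eta\xi^{-\rho}$. With
$w=1/\xi\in[1,7/2]$, this gives
$$
D'(x)\le\rho(1-g(\xi))-\eta(w^\rho-1).
$$
Now $1/g(\xi)=r(w)w^{-\eps}$, and $2\ln w\ge w-1$ on $[1,7/2]$. Hence
$$
1-g(\xi)\le\ln\frac1{g(\xi)}=\eps\nu\int_1^w\frac{s-1}{s\,r(s)}\,ds
\le\eps\nu(w-1-\ln w)\le\eta\nu(w-1).
$$
On the other hand, since $\ln w\le2$,
$$
\frac{w^\rho-1}{\rho}=\int_1^ws^{-\eta}ds\ge(w-1)(1-\eta\ln w)\ge\nu(w-1).
$$
So $D'(x)\le0$.

\medskip\noindent{\bf Case 3: $x>7/2$.}
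Here $y=y(x)<2/7$. We have $W(y)\ge\rho(y-1)$. The equation $b(y)=a(x)$ gives
$(y/x)^\rho=(y/x)\,r(x)g(y)\le y\,r(x)/x$. Substituting these bounds,
\begin{equation}\label{eq:case3}
D'(x)\ge\rho(1-g(x))-\eta\nu\bigl(1-y(2-1/x)\bigr).
\end{equation}
Put $u=x-7/2$. Since $g$ is constant below $2/7$, and
$r(x)/r(7/2)\le\exp(\eps u)$,
\begin{equation}\label{eq:y}
y=\frac27\left(\frac{a(x)}{a(7/2)}\right)^{1/\eta}\ge\frac{4x}{49}\exp(-2u),
\qquad\text{so}\qquad y(2-1/x)\ge\frac{24}{49}\exp(-2u).
\end{equation}

It remains to bound $g(x)$. Let $w=\max\{1/x,x_0\}$ and $\ell=\ln(1/w)\le\ln x$.
Then $1/g(x)=r(w)w^{-\eps}\cdot(xw)^\eta$. The two factors satisfy
$$
r(w)w^{-\eps}=1+\eps\nu\int_0^\ell k(s)\,ds,\qquad
(xw)^\eta\ge1+\eta(\ln x-\ell),
$$
where $k(s)=\exp(\eps s)-\exp(-\nu s)$. The function $k$ is increasing, and
$k(s)=2\sinh(s/2)\exp((1/2-\nu)s)$. For $s\le1$ we have
$\exp((\nu-1/2)s)\le1+\nu^2$, because $\exp(v)\le1+v+v^2$ for $|v|\le1$.
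Therefore $k(s)\ge\min\{s,1\}/(1+\nu^2)$. Also $\eta\ge\eps\nu/(1+\nu^2)$.
Together these give
$$
\frac1{g(x)}\ge1+\frac{\eps\nu}{1+\nu^2}\int_0^{\ln x}\min\{s,1\}\,ds
\ge1+\frac{\eps\nu\theta}{1+\nu^2},\qquad\theta=\min\Bigl\{1,\ln x-\frac12\Bigr\}.
$$
Since $1+\nu^2+\eps\nu=2\rho$ and $\theta\le1$, it follows that
$\rho(1-g(x))\ge\eta\nu\theta$. By~\eqref{eq:case3} and~\eqref{eq:y},
$$
D'(x)\ge\eta\nu\Bigl(\theta-1+\frac{24}{49}\exp(-2u)\Bigr).
$$
If $u\ge1$, then $\theta=1$. If $u\le1$, then concavity of the logarithm, with
$\ln(7/2)>5/4$ and $\ln(9/2)>3/2$, gives $1-\theta\le(1-u)/4$. Finally
$(1-u)\exp(2u)\le\exp(1)/2<96/49$. In both cases $D'(x)\ge0$.
\end{proof}

\end{document}
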